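# Quasinormal Ringing of Acoustic Black Holes beyond the Hydrodynamic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasinormal modes of a one-dimensional acoustic black hole in a Bose-Einstein condensate, using the linearized Gross-Pitaevskii equation with the quantum pressure retained. For a smooth flow we prove that, as the healing length tends to zero, the frequencies in any compact set off the negative imaginary axis converge to those of the acoustic metric. Simple frequencies have expansions to all orders that involve only the exterior flow, and we give the leading correction. Smoothness behind the horizon is essential. If the $m$-th derivative of the density jumps at a supersonic point, convergence holds above the line $\mathrm{Im}\,\omega=-(m+\frac12)\kappa$, where $\kappa$ is the surface gravity. New modes accumulate on this line, and hydrodynamic modes just below it are in general lost.

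## I. Introduction

A fluid that passes through the speed of sound has a horizon for sound waves [1], and cold condensates are a natural place to realize one [2]. Many different geometries can be produced in this way, so an experiment needs a test of which one it has made.

Nakano, Kurita, Ogawa and Yoo [3] proposed quasinormal modes (QNMs) as such a test. They dropped the quantum pressure from the linearized Gross-Pitaevskii (GP) equation and obtained WKB frequencies for densities such as $x^a$, $0<a<2$. They noted that the blue shift at the horizon may invalidate this hydrodynamic approximation for higher modes, and left the full equation open.

Hydrodynamic QNMs have been computed for many flows, some very accurately [4]. Less is known about the full equation. For a step-like condensate, Barceló, Cano, Garay and Jannes [5] selected waves by the real part of their group velocity and found a continuous region of QNMs with no hydrodynamic counterpart. Daghigh and Green [6] found no high overtones for the same step. Dispersive QNMs of a draining vortex were treated in the WKB approximation [7], and a recent study of circuit analogues estimates that dispersion cannot be neglected near the horizon [8]. We know of no result deciding whether the QNMs of a transonic condensate approach those of its acoustic metric.

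We answer this question, defining QNMs as poles of the Green function. For smooth flows, including the power-law exteriors of [3], the answer is yes (Theorem 1). For flows of finite smoothness behind the horizon, it is yes only down to a sharp damping threshold (Theorem 2).

Several ingredients come from earlier work. The contour integrals used at the horizon are those of the theory of dispersive Hawking radiation [9]. The feedback behind Theorem 2 is a weak form of the black hole laser [10], and echoes due to dispersion were discussed in [11]. Overtones are known to be sensitive to perturbations of the exterior potential [12], whereas our perturbation is invisible in the acoustic theory. Theorem 1 is a dispersive counterpart of viscosity limits for resonances [13].

Section II reduces the linearized GP equation to one fourth-order equation. Section III derives both theorems and gives a solvable example, and Sec. IV discusses them. The estimates are proved in the Appendix.

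## II. Gross-Pitaevskii Equation and Acoustic Black Hole

Consider a stationary one-dimensional condensate of atoms of mass $m_a$, flowing to the left. We measure the density $n$ and the velocities in units of the density and the sound speed $c_H$ at the horizon, and lengths in units of a profile scale $x_0$. The sound speed is then $\sqrt n$ and the flow velocity is $v=-1/n$. The parameter
$$\epsilon=\frac{\hbar}{2m_ac_Hx_0}$$
is proportional to the healing length. As in [3], we prescribe $n$ and choose the trap that supports it,
$$V_{\rm ext}=\text{const}-n-\frac1{2n^2}+2\epsilon^2\frac{\partial_x^2\sqrt n}{\sqrt n}.$$
The relative density perturbation $\zeta$ and the velocity potential perturbation $\eta$ obey
$$(\partial_t+v\partial_x)\zeta+\frac1n\partial_x(n\partial_x\eta)=0,\qquad (\partial_t+v\partial_x)\eta+n\zeta-\frac{\epsilon^2}{n}\partial_x(n\partial_x\zeta)=0 .$$

Take the time dependence $e^{\lambda t}$, with $\lambda=-i\omega\ne0$. Let a prime denote the derivative in the mass coordinate, $ds=n\,dx$, and define $\phi$ by $\lambda\phi=\zeta-n^2\eta'$. The first equation gives $\zeta=\phi'$. The derivative of the second then gives
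$$P\phi\equiv\epsilon^2(n^2\phi'')''-(p\phi')'-\lambda(2\mu\phi'+\mu'\phi)+\lambda^2\mu\phi=0, \tag{2.1}$$
where $\mu=n^{-2}$ and $p=n-\mu$. Conversely, $\phi$ determines $\zeta$ and $\eta$, so no approximation has been made.

The transpose $P^t$ is obtained by reversing the sign of the terms linear in $\lambda$. Green's identity reads $\psi P\phi-\phi P^t\psi=[\psi,\phi]'$, with the nondegenerate bracket
$$[\psi,\phi]=\epsilon^2\{\psi(n^2\phi'')'-n^2\psi'\phi''+n^2\psi''\phi'-(n^2\psi'')'\phi\}+p(\psi'\phi-\psi\phi')-2\lambda\mu\psi\phi .$$
A subscript $0$ on $P$ or on the bracket means $\epsilon=0$.

On each side of the horizon $s=0$ we use the tortoise coordinate $d\tau=ds/(\sqrt n\,p)$. We make two assumptions.

**(H1)** The density is smooth and positive, $n-1$ has the sign of $s$, $n'(0)>0$, and $n$ is constant for $s\le s_-<0$.

**(H2)** $\tau\to\infty$ as $s\to\infty$. In every closed subsector of $|\arg\tau|<\pi/2$, $n$ is holomorphic for large $|\tau|$ and $n\tau^{-b}\to n_\infty>0$. Here $b\ge0$, and $n_\infty>1$ if $b=0$.

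Assumption (H2) allows uniform ends and tanh profiles. It also allows $n=x^a$ for all $0<a<2$, with $b=2a/(2-a)$. To meet (H1), that profile is flattened smoothly somewhere inside the horizon, which does not change its hydrodynamic QNMs.

The surface gravity is $\kappa=p'(0)/2$. We write
$$\nu=-\frac\lambda\kappa=\frac{i\omega}\kappa,\qquad \Omega=\mathbb C\setminus(-\infty,0],\qquad k=\frac{\sqrt{-p}}{n}\quad(s<0).$$
Thus $\mathrm{Re}\,\nu$ is the damping rate in units of $\kappa$, and $\lambda\in\Omega$ excludes only $\omega=0$ and the negative imaginary $\omega$ axis.

For $\mathrm{Re}\,\lambda>0$ and small $\epsilon$, the solutions of (2.1) that decay exponentially as $s\to\pm\infty$ form planes $E_\pm$. For $s\le s_-$ the characteristic exponents are
$$\frac{\lambda}{1\pm n^{3/2}}+O(\epsilon^2),\qquad \pm\frac{ik}{\epsilon}+\frac{\lambda\mu}{p}+O(\epsilon).$$
Hence $E_-$ is spanned by the first two exponentials, the sound waves. The other two are dispersive waves that travel upstream. The Appendix continues $E_+$ analytically to any compact subset of $\Omega$, for small $\epsilon$.

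A **QNM** is a value of $\lambda$ at which $E_+\cap E_-\neq\{0\}$, that is, a pole of the continued Green function. Equivalently, the two annihilators of $E_\pm$ under the bracket intersect nontrivially. The multiplicity is the order of the zero of the corresponding Wronskian.

## III. Quasinormal Modes

### A. Hydrodynamic modes

The equation $P_0\phi=0$ has a regular singular point at the horizon, with exponents $0$ and $\nu$. Let $\phi_r$ be the smooth solution with $\phi_r(0)=1$. Let $\phi_s$ be $|s|^\nu$ times a smooth function equal to $1$ at $s=0$. Define $T$ by $T'=\mu/p$ and $T=(2\kappa)^{-1}\ln|s|+o(1)$ as $s\to0$.

Multiplication by $e^{2\lambda T}$ maps solutions of $P_0$ to solutions of $P_0^t$. Put
$$\psi_s=e^{2\lambda T}\phi_r\simeq|s|^{-\nu},\qquad \psi_r=e^{2\lambda T}\phi_s\simeq1 .$$
Evaluating the brackets as $s\to0$ gives
$$[\psi_s,\phi_s]_0=-[\psi_r,\phi_r]_0=2\lambda,\qquad [\psi_s,\phi_r]_0=[\psi_r,\phi_s]_0=0. \tag{3.1}$$
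For $s>0$, write the outgoing solution as $\phi_{\rm out}=A\phi_r+B\phi_s$, and set $\psi_{\rm out}=e^{2\lambda T}\phi_{\rm out}$. The function $B=-[\psi_{\rm out},\phi_r]_0/2\lambda$ is holomorphic in $\lambda\in\Omega$. Its zeros are the hydrodynamic QNMs of [3], characterized here by smoothness at the horizon as in [14].

We shall use the flux inequality
$$|A|\le|B|\qquad(\omega\text{ real},\ \omega\neq0). \tag{3.2}$$
To see it, note that $h=e^{\lambda T}\phi_{\rm out}$ solves $(ph')'=\lambda^2h/(np)$. For $\mathrm{Re}\,\lambda>0$, integrating from $s$ to infinity gives $\mathrm{Re}(\bar\lambda\,ph'\bar h)<0$. Now let $\mathrm{Re}\,\lambda\to0$ and then $s\to0$. In particular, $B\not\equiv0$.

### B. Solutions of the full equation

Near the horizon put $s=\delta z$, with $\delta^3=\epsilon^2/2\kappa$. As $\epsilon\to0$, the equation $P^t\psi=0$ tends regularly, on bounded $z$ intervals, to
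$$\partial_z(\psi_{zzz}-z\psi_z-\nu\psi)=0. \tag{3.3}$$
Besides the constant, this has the solutions
$$I_j(z)=\int_0^{\infty e^{2\pi ij/3}}t^{\nu-1}e^{zt-t^3/3}\,dt,\qquad j=0,\pm1,$$
which annihilate the third-order expression in parentheses. We need the combinations
$$G_\pm=I_{\pm1}-I_0,\qquad G_3=e^{i\pi\nu}I_{-1}-e^{-i\pi\nu}I_1,\qquad J=e^{-i\pi\nu}I_1 .$$
The contours of $G_\pm$ and $G_3$ can be moved off the origin, so these functions are entire in $\nu$.

Watson's lemma and the saddle points $t=\pm\sqrt z$ give, for $z\to-\infty$,
$$I_0\simeq\Gamma(\nu)|z|^{-\nu},\qquad G_\pm\simeq\sqrt\pi\,|z|^{\nu/2-3/4}e^{\pm i(\pi\nu/2+\pi/4-\frac23|z|^{3/2})}. \tag{3.4}$$
For $z\to+\infty$, $J\simeq\Gamma(\nu)z^{-\nu}$, $G_3$ decays like $e^{-\frac23z^{3/2}}$, and $G_+$ grows like $e^{\frac23z^{3/2}}$, up to powers. These expansions can be differentiated.

We have $I_j^{(l)}(0)=e^{2\pi ij(\nu+l)/3}\,3^{(\nu+l)/3-1}\,\Gamma(\frac{\nu+l}3)$. By the triplication formula, the Wronskian of the $I_j$ is a nonzero constant times $\Gamma(\nu)$. The change of basis to $G_+,G_-,G_3$ has determinant $\pm2i\sin\pi\nu$. Hence
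$$W(G_+,G_-,G_3)=\frac{\text{const}}{\Gamma(1-\nu)}\ne0\qquad(\lambda\in\Omega). \tag{3.5}$$

Fix a closed disc of values of $\lambda$ that contains $1$ in its interior and does not contain $0$. The interiors of such discs cover $\Omega$. Fix also a large integer $N$. The letter $K$ denotes constants independent of $N$ and $\epsilon$. Error terms may depend on $N$ and are locally uniform in $\lambda$. Limits of solutions are taken in $C^3$ on bounded $z$ intervals. The Appendix proves the following.

**Proposition.** *For small $\epsilon$, the equation $P^t\psi=0$ has the following solutions, holomorphic in $\lambda$.*

*(i) Two solutions $g_\pm$ span the annihilator of $E_-$, and $g_\pm\to G_\pm$. At fixed $s<0$,*
$$g_\pm=\sqrt\pi\,(2\kappa\delta)^{3/4}\delta^{-\nu/2}\frac{e^{-\lambda T}}{\sqrt{|p|k}}\;e^{\pm i(\pi\nu/2+\pi/4-\Theta/\epsilon)}\,(1+O(\epsilon)), \tag{3.6}$$
*where $\Theta(s)=\int_s^0k\,ds$. The error term may be differentiated any number of times.*

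*(ii) Two solutions $g_3,g_4$ span the annihilator of $E_+$, and $g_3\to cG_3$ with $c(\lambda)\neq0$. At fixed $s>0$, the Cauchy data of $g_3$ and of $g_4-\psi^N$ are $O(\delta^{N-K})$. Here*
$$\psi^N=\sum_{j<N}\epsilon^{2j}\psi_j,\qquad\psi_0=\psi_{\rm out},\qquad P_0^t\psi_j=-(n^2\psi_{j-1}'')'',$$
*and the $\psi_j$ decay along a ray in the $\tau$ plane on which $\mathrm{Re}(\lambda\tau)\to+\infty$. For $\mathrm{Re}\,\nu>0$, we have $\delta^\nu g_4=AJ/\Gamma(\nu)+O(1)\,G_3+o(1)$.*

*(iii) Given $s_d<0$, a linear map $S$ takes each solution $\psi$ of $P_0^t\psi=0$ on $s<0$ to an exact solution $S\psi$, whose Cauchy data at $s_d$ differ from those of $\psi$ by $O(\epsilon^2)$. For $\mathrm{Re}\,\nu>0$, we have $\delta^\nu S\psi_s\to I_0/\Gamma(\nu)$ and $\delta^\nu S\psi_r\to0$.*

*(iv) Each of these solutions is $O(\delta^{-K})$ between the horizon and any fixed point on its own side. For $\mathrm{Re}\,\nu\le\frac12$, the solutions $g_4$ and $S\psi$ are $O(\delta^{-1})$ on bounded $z$ intervals.*

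### C. Smooth flows

Set $\phi_0=\phi_r$, and solve $P_0\phi_j=-(n^2\phi_{j-1}'')''$ by smooth functions with $\phi_j(0)=0$ for $j\ge1$. This is possible because the Taylor recursion at $s=0$ divides only by $l(l-\nu)$, $l\geq1$, and a remainder vanishing to high order is supplied by a Volterra equation. The sum $\phi^N=\sum_{j<N}\epsilon^{2j}\phi_j$ satisfies $P\phi^N=O(\epsilon^{2N})$ on bounded intervals.

For a solution $\psi$ of the transposed equation, put
$$u(\psi)=(\psi,\psi_z,\psi_{zz})^T\big|_{z=0},\qquad\beta(\psi)=[\psi,\phi^N]\big|_{s=0}.$$
Then $\beta(\psi)$ equals $-2\kappa\psi_{zzz}(0)$ plus a combination of the entries of $u(\psi)$. The QNMs are therefore the zeros, with multiplicity, of
$$D_\epsilon=-\frac{1}{2\lambda\det\big(u(g_+),u(g_-),u(g_3)\big)}\det\begin{pmatrix}u(g_+)&u(g_-)&u(g_3)&u(g_4)\\ \beta(g_+)&\beta(g_-)&\beta(g_3)&\beta(g_4)\end{pmatrix}. \tag{3.7}$$
By (3.5) and the Proposition, the denominator has a nonzero limit.

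Let $\chi$ be a smooth cutoff equal to $1$ near the horizon. Green's identity gives
$$\beta(g_\pm)=\int_{-\infty}^0g_\pm\,P(\chi\phi^N)\,ds .$$
Near the horizon, the integrand is $O(\delta^{-K}\epsilon^{2N})$. Elsewhere $g_\pm$ has a nonstationary phase, and repeated integration by parts gains any power of $\epsilon$. Thus $\beta(g_\pm)=O(\delta^{N-K})$.

Green's identity on a fixed interval $[0,s_1]$, together with (ii) and (iv), gives
$$\beta(g_3)=O(\delta^{N-K}),\qquad \beta(g_4)=[\psi^N,\phi^N](s_1)+O(\delta^{N-K}).$$
Expanding (3.7) along its last row, we find
$$-2\lambda D_\epsilon=[\psi^N,\phi^N](s_1)+O(\delta^{N-K}). \tag{3.8}$$
The bracket is a polynomial $F_0+\epsilon^2F_1+\cdots$, with $F_0=-2\lambda B$. Its first $N$ coefficients do not change when $N$ is increased, and they involve only the region $s\ge0$. Rouché's theorem now gives convergence of the zeros. Since $N$ is arbitrary, it also gives a full expansion of each simple zero.

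To find the first correction, take a simple zero of $B$ and write $\phi=\phi_r$, $\psi=\psi_s$. Normalize $\psi_{\rm out}=\psi$ at this zero. For a first-order variation $P_0\to P_0+P_1$, Green's identity on each side of $s_1$ shows that the bracket varies by $-\int_0^\infty\psi P_1\phi\,ds$.

The integral is taken along the ray in (ii) at infinity, and as a Hadamard finite part at the horizon. No boundary terms remain. At infinity they decay exponentially. At the horizon they are $s^{-\nu}$ times smooth functions, and $\nu\notin\{0,1,2,\dots\}$. Taking $P_1=\partial_s^2n^2\partial_s^2$ and $P_1=\partial_\lambda P_0$, and integrating by parts, we obtain
$$F_1=-\int n^2\psi''\phi''\,ds,\qquad \partial_\lambda F_0=-2\lambda\int\frac{\psi\phi}{np}\,ds .$$
The shift of $\lambda$ is $-\epsilon^2F_1/\partial_\lambda F_0$. We have proved the following.

**Theorem 1.** *Assume (H1) and (H2). Let $U$ be a bounded open set with closure in $\Omega$ and no hydrodynamic QNM on its boundary. For small $\epsilon$, the full and hydrodynamic equations have the same number of QNMs in $U$, counted with multiplicity.*

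*A simple hydrodynamic frequency $\omega_0$ is the limit of a frequency $\omega(\epsilon)$ that has an asymptotic expansion to all orders in $\epsilon^2$. Every coefficient is determined by the density on $s\ge0$, and*
$$\omega(\epsilon)^2=\omega_0^2+\epsilon^2\,\frac{\int_0^\infty n^2\psi_s''\phi_r''\,ds}{\int_0^\infty\psi_s\phi_r\,(np)^{-1}ds}+O(\epsilon^4), \tag{3.9}$$
*with the integrals interpreted as above.*

Equation (3.9) has the usual form of QNM perturbation theory [15]. What needed proof is that it survives a perturbation that doubles the order of the equation and lets waves cross the horizon outwards.

### D. A defect behind the horizon

We now relax (H1) at one point $s_d\in(s_-,0)$. Let $n$ be $C^{m-1}$ there, with $m\ge2$, and smooth up to $s_d$ from each side, with
$$\Delta=n^{(m)}(s_d-0)-n^{(m)}(s_d+0)\neq0 .$$
Let $\bar P$ be the operator of a profile that satisfies (H1) and agrees with $n$ on $s\ge s_d$. Let $g_\pm$ and $S$ refer to $\bar P$.

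The dispersive solutions $\tilde g_\pm$ of the actual profile obey (3.6) on $s\le s_d$, by the same proof. They take the place of $g_\pm$ in the numerator of (3.7). Define
$$\ell(\phi)=\frac{\Delta}{n^3}\big[(n^3+2)\phi'-2\lambda\phi\big]\Big|_{s=s_d}.$$

Near $s_d$, take any hydrodynamic solution $\phi$ for $\bar P$. Correct it order by order to a function $\tilde\phi$ with $\bar P\tilde\phi=O(\epsilon^{2N})$. For $y=s-s_d\le0$,
$$(P-\bar P)\tilde\phi=-\ell(\phi)\frac{y^{m-1}}{(m-1)!}+O(y^m)+\epsilon^2O(y^{m-2}),$$
where the remainders are uniformly smooth. With a cutoff $\chi$ equal to $1$ near $s_d$, Green's identity and repeated integration by parts give
$$[\tilde g_\pm,\tilde\phi](s_d)=\int_{-\infty}^{s_d}\tilde g_\pm P(\chi\tilde\phi)\,ds=g_\pm(s_d)\Big(\frac{\pm i\epsilon}{k}\Big)^m\big(\ell(\phi)+O(\epsilon)\big). \tag{3.10}$$
The same calculation with $\bar P$ shows that $[g_\pm,\tilde\phi](s_d)$ is $O(\epsilon^{2N})$ relative to $g_\pm(s_d)$.

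On $s\ge s_d$, expand $\tilde g_\pm$ in $g_+$, $g_-$ and the range of $S$. The brackets (3.10) determine the last part. Comparing $(\psi,\epsilon\psi')$ at $s_d$ then shows that the matrix of coefficients of $g_+,g_-$ is $1+O(\epsilon)$. We multiply by its inverse, which does not move the zeros of the determinant. By (3.1), the result is
$$\tilde g_\pm=g_\pm+g_\pm(s_d)\Big(\frac{\pm i\epsilon}k\Big)^mS\Big(\frac{\ell(\phi_s)\psi_s-\ell(\phi_r)\psi_r}{2\lambda}+O(\epsilon)\Big). \tag{3.11}$$
Here the fraction is the hydrodynamic solution whose bracket with every $\phi$ is $\ell(\phi)$. It is holomorphic throughout $\Omega$. Green's identity on $[s_d,0]$ also gives $\beta(S\psi)=[\psi,\phi_r]_0+O(\epsilon^2)$.

For $\mathrm{Re}\,\nu\le\frac12$, Eq. (3.6) and (iv) show that the second term of (3.11) changes $D_\epsilon$ by $O(\epsilon^m\delta^{-1/2})$, which tends to zero.

For $\mathrm{Re}\,\nu>0$, multiply the last row of the numerator of (3.7) by $\delta^{-\nu}$ and its last column by $\delta^\nu$. The second term of (3.11) then enters with the coefficient
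$$\xi_\pm=\delta^{-\nu}g_\pm(s_d)\Big(\frac{\pm i\epsilon}{k}\Big)^m=\frac{2\pi\lambda Z}{\Gamma(1-\nu)}\,\epsilon^{m+1/2-\nu}e^{\pm i(\varphi_\epsilon+\pi\nu/2)}(1+O(\epsilon)),$$
where
$$\varphi_\epsilon=\frac{(2m+1)\pi}4-\frac{\Theta(s_d)}\epsilon,\qquad Z=\frac{\Gamma(1-\nu)(2\kappa)^{(\nu+1)/2}e^{-\lambda T}}{2\sqrt\pi\,\lambda\,|p|^{1/2}k^{m+1/2}}\bigg|_{s=s_d}.$$
The leading parts of the two added columns are parallel, so the term quadratic in $\xi_\pm$ is $O(\epsilon|\xi_+|^2)$. This is $o(|\xi_+|)$ when $\mathrm{Re}\,\nu<m+\frac32$.

The third column allows us to work modulo $G_3$, and then $G_\pm\equiv e^{\pm i\pi\nu}J-I_0$. Use the coefficients of $J$ and $I_0$ and the value of $\beta$ as coordinates, and put $q=\ell(\phi_s)/(2\lambda\Gamma(\nu))$. The Proposition gives
$$D_\epsilon=\frac1{4i\lambda\sin\pi\nu}\det\begin{pmatrix}e^{i\pi\nu}&e^{-i\pi\nu}&A/\Gamma(\nu)\\ q\xi_+-1&q\xi_--1&0\\ \ell(\phi_r)\xi_+&\ell(\phi_r)\xi_-&-2\lambda B\end{pmatrix}+o(1+|\xi_+|).$$
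Expanding the determinant, we obtain, for $0<\mathrm{Re}\,\nu<m+\frac32$,
$$D_\epsilon=B+o(1)+\epsilon^{m+1/2-\nu}\big(Q(\lambda,\varphi_\epsilon)+o(1)\big), \tag{3.12}$$
$$Q(\lambda,\varphi)=Z\Big[A\,\ell(\phi_r)\sin\Big(\varphi+\frac{\pi\nu}2\Big)+B\,\ell(\phi_s)\sin\Big(\varphi-\frac{\pi\nu}2\Big)\Big].$$

We next show that $Q(\cdot,\varphi)\not\equiv0$ for every real $\varphi$. The function $Q/(ZB)$ is meromorphic on $\Omega$, so it suffices to find one point where it is nonzero. For real $\omega\neq0$ the two sines have the same nonzero modulus, and (3.2) holds. To first order in $\lambda$, the hydrodynamic equation gives $p\phi_r'=\lambda(1-\mu)$ and $p\phi_s'=-\lambda(1+\mu)$. Hence
$$\lim_{\lambda\to0}\left|\frac{\ell(\phi_r)}{\ell(\phi_s)}\right|=\frac{|2-3n+n^3|}{2+3n+n^3}\bigg|_{s=s_d}<1 .$$
The two terms of $Q$ therefore cannot cancel at small real $\omega$.

**Theorem 2.** *For a profile with the defect described above, the following hold as $\epsilon\to0$.*

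*(a) In the part of $\Omega$ where $\mathrm{Im}\,\omega>-(m+\frac12)\kappa$, the QNMs converge locally, with multiplicity, to the hydrodynamic ones.*

*(b) Let $I\subset\mathbb R\setminus\{0\}$ be a compact interval and let $0<r<1$. The number of QNMs with $\mathrm{Re}\,\omega\in I$ and $|\mathrm{Im}\,\omega+(m+\frac12)\kappa|<r\kappa$ is*
$$\Big(\frac{|I|}{2\pi\kappa}+o(1)\Big)\ln\frac1\epsilon .$$

*(c) Let $\omega_0$ be a hydrodynamic QNM with $\mathrm{Re}\,\omega_0\ne0$, $\ell(\phi_r)\ne0$ and $m+\frac12<-\mathrm{Im}\,\omega_0/\kappa<m+\frac32$. Then a fixed neighborhood of $\omega_0$ contains no QNM of the full equation for all small $\epsilon$.*

*Proof.* In case (a), $D_\epsilon\to B$, and Rouché's theorem applies.

In case (c), $B=0$ and $A\ne0$ at $\omega_0$. Also $|\sin(\varphi+\pi\nu/2)|\ge|\sinh(\pi\,\mathrm{Im}\,\nu/2)|>0$. Thus $|Q|$ is bounded below near $\omega_0$, uniformly in $\varphi$, and the last term of (3.12) dominates.

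For (b), take any sequence $\epsilon\to0$ and pass to a subsequence on which $\varphi_\epsilon$ converges modulo $2\pi$. The functions $\ln|D_\epsilon|/\ln(1/\epsilon)$ are subharmonic and locally uniformly bounded above. Since neither $B$ nor $Q$ vanishes identically, (3.12) shows that they converge almost everywhere to $\max(0,\mathrm{Re}\,\nu-m-\frac12)$.

A locally upper-bounded sequence of subharmonic functions that does not tend to $-\infty$ has a subsequence converging in $L^1_{\rm loc}$ [16]. Hence the convergence holds in $L^1_{\rm loc}$. Apply $1/2\pi$ times the Laplacian in $\nu$. The counting measure of the zeros, divided by $\ln(1/\epsilon)$, converges weakly to $d(\mathrm{Im}\,\nu)/2\pi$ on the line $\mathrm{Re}\,\nu=m+\frac12$. The limit is the same for all subsequences, which proves (b). ∎

Parts (a) and (b) show that the threshold is sharp. It depends on neither the size nor the position of the defect.

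### E. A solvable example

Take a profile of Epstein type [17],
$$n=1+6w-3w^2,\qquad \frac{dw}{ds}=\frac{2\kappa\,w(1-w)}{np},\qquad w(0)=0 .$$
It is analytic across the horizon and rises monotonically to $n_\infty=4$. We flatten it further inside to satisfy (H1).

Put $dy=ds/(np)$. The function $G=p(e^{\lambda T}\phi)'$ obeys $G_{yy}=\lambda^2nG$. With $X=\lambda/2\kappa$, its ingoing solution is
$$w^X(1-w)^{2X}\,{}_2F_1(a_+,a_-;1+2X;w),\qquad a_\pm=3X+\tfrac12\pm\sqrt{\tfrac14-3X^2}.$$
This is outgoing when $a_+$ or $a_-$ equals a nonpositive integer $-j$. The oscillating hydrodynamic QNMs are therefore
$$\frac{\omega_j}{\kappa}=\pm\frac{\sqrt{12j(j+1)-9}}{12}-i\,\frac{2j+1}4,\qquad j=1,2,\dots$$
With a smooth interior, each is a limit of QNMs of the full equation.

Now insert a jump in $n''$ at a fixed point just inside the horizon, so that $m=2$. The hydrodynamic equation at $s=0$ gives
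$$\frac{\ell(\phi_r)}{\Delta}\to-\frac{\lambda^2}{2(\kappa+\lambda)}\neq0\qquad(s_d\to0).$$
For $s_d$ close enough to the horizon, Theorem 2 then shows that the modes $j=1,\dots,4$ survive and the modes $j=5,6$ are absent. New modes accumulate on $\mathrm{Im}\,\omega=-5\kappa/2$. The exterior geometry has not changed.

## IV. Discussion

Theorem 1 justifies, for smooth flows, the hydrodynamic treatment of ringdown in [3]. The blue shift spoils no fixed oscillating overtone, and the interior affects no order of the expansion of a simple frequency. The spectrum in the region studied is also discrete. The continuum in [5] was obtained with a different selection rule, which imposes fewer than four conditions in part of the frequency plane.

Theorem 2 limits the use of ringdown as a test of the exterior geometry. Its threshold has a simple interpretation. A sound wave falling inwards is partly converted by the defect into a dispersive wave, which returns to the horizon and regenerates sound. The round trip takes a time of about $\kappa^{-1}\ln(1/\epsilon)$ and reduces the amplitude by a factor of order $\epsilon^{m+1/2}$. These two quantities account for the spacing and the damping rate of the new modes.

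Our results concern bounded frequencies. They do not cover the negative imaginary axis, overtone numbers that grow as $\epsilon\to0$, or, in the presence of a defect, damping rates beyond $(m+\frac32)\kappa$. We have not assessed the numerical accuracy of the WKB values in [3]. Transverse excitations and the excitation amplitudes of the new modes also remain to be studied.

## Appendix: Proof of the Proposition

### 1. Basic estimates

Let a dot denote $\partial_\tau$. On each side $\tau\to-\infty$ at the horizon, where $|s|\asymp e^{2\kappa\tau}$. Put $\sigma=\mathrm{sgn}\,s$ and $\rho=\epsilon\sqrt n\,|p|^{-3/2}$. Then $\rho\asymp|z|^{-3/2}$ for bounded $s$, and $\rho\asymp\epsilon\tau^{-b}$ for large $\tau$ in the exterior.

Direct substitution gives $P^t=-(np)^{-1}(H-\sigma\rho^2L)$, where $L=\partial_\tau^4+\cdots$ and
$$H=\partial_\tau^2-\Big(2\lambda n^{-3/2}+\frac{\dot n}{2n}\Big)\partial_\tau-\lambda^2(1-n^{-3})-\lambda\sqrt n\,\dot\mu .$$
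The coefficients of $H$ and $L$, and $\dot\rho/\rho$, are bounded together with all their $\tau$ derivatives.

Divide $L$ by $H$, writing $L=(\partial_\tau^2+\cdots)H$ plus a first-order operator. Set
$$Y=(\psi,\dot\psi,y_+,y_-)^T,\qquad y_\pm=H\psi\pm\sigma^{-1/2}\rho\,\partial_\tau H\psi .$$
Where $\rho\le1$, the equation $(H-\sigma\rho^2L)\psi=f$ becomes
$$\dot Y=\frac{\sigma^{1/2}}\rho\Big[\mathrm{diag}(0,0,1,-1)\,Y+f\,(0,0,-1,1)^T\Big]+\mathsf UY,\qquad\|\mathsf U\|\le K .$$

In the interior the diagonal term is imaginary. Gronwall's inequality gives, for $\tau\le\tau_1$ and in the maximum norm,
$$|Y(\tau)|\le e^{K(\tau_1-\tau)}|Y(\tau_1)|+\int_\tau^{\tau_1}e^{K(\tau'-\tau)}\frac{|f|}{\rho}\,d\tau'. \tag{A1}$$

In the exterior put $\gamma=2\kappa N\ge2K$. Choose $R$ so that $\rho\le1/2\gamma$ for $z\ge R$ and small $\epsilon$, and let $\tau_R$ correspond to $z=R$. Use the norm $\|Y\|=\sup_{\tau\ge\tau_R}e^{\gamma(\tau-\tau_R)}|Y|$.

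Integrate $y_-$ from $\tau_R$ and the other three components from infinity. Each integral operator has norm at most $1/\gamma$, so the resulting equation is a contraction. For each prescribed $y_-(\tau_R)$ there is thus a unique solution of finite norm. It is holomorphic in $\lambda$ and satisfies
$$\|Y\|\le C\big(|y_-(\tau_R)|+\|f/\rho\|\big). \tag{A2}$$
For bounded $s$, the weight is comparable to $z^N$.

### 2. Interior solutions

Insert $\exp\int(\mp i/\rho+w_0+\rho w_1+\cdots)\,d\tau$ into the equation. The leading roots are simple, so the $w_j$ are determined algebraically. They are bounded with all derivatives and are constant for $s\le s_-$. The first two terms give the phase and amplitude in (3.6).

Let $g_\pm$ be the exact dispersive exponentials on $s\le s_-$, normalized at $s_-$ by the leading term of (3.6). Their exponents are not the negatives of the sound-wave exponents of $P$, so their constant brackets with $E_-$ vanish.

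By truncating late enough, we make the relative residual, and the mismatch of Cauchy data at $s_-$, smaller than any given power of $\rho$. Up to a constant factor, $\rho$ decreases exponentially in $\tau$. A high power of it therefore beats the factor $e^{K(\tau'-\tau)}$ in (A1). The error is then also a high power of $\rho$, and each derivative costs only a factor $\rho^{-1}$. Hence (3.6) holds for $s_-\le s\le-R\delta$ with relative error $O(\rho)$, and every $\tau$ derivative of this error is $O(\rho)$.

To define $S\psi$, start from $\psi_0=\psi$ and solve $H\psi_j=\sigma\epsilon^{-2}\rho^2L\psi_{j-1}$ with zero data at $s_d$. Let $\nu_1$ be any constant greater than $\max(0,\mathrm{Re}\,\nu)$. On compact sets where $\mathrm{Re}\,\nu>0$, we may take $\nu_1=\mathrm{Re}\,\nu$.

At the horizon, $H$ tends exponentially fast to $\partial_\tau(\partial_\tau-2\lambda)$. Its propagator from $s'$ towards the horizon is therefore $O(|s/s'|^{-\nu_1})$. Induction gives, with all $\tau$ derivatives,
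$$\epsilon^{2j}\psi_j=O(\rho^{2j}|s|^{-\nu_1}). \tag{A3}$$
Let $S\psi$ be the exact solution with the Cauchy data of $\sum_{j<N}\epsilon^{2j}\psi_j$ at $s_d$. By (A1),
$$S\psi=\psi+O(\rho^2|s|^{-\nu_1})\qquad(s_d\le s\le-R\delta). \tag{A4}$$
For large $N$, this holds with any prescribed number of $\tau$ derivatives.

### 3. Exterior solutions and analytic continuation

For $\mathrm{Re}\,\lambda<0$ the outgoing wave grows along the real axis. We construct it in a sector and truncate its series at an order that increases with $\tau$, in the spirit of [18].

Choose $0<|\vartheta|<\pi/2$ such that $\mathrm{Re}(\lambda e^{i\vartheta})>0$ on the disc. Put
$$\Sigma_j=\tau_0+j+\{\tau:|\arg\tau|\le|\vartheta|\}.$$
By (H2) and Cauchy's estimate, $H$ tends at infinity in $\Sigma_0$ to $(\partial_\tau-r_-)(\partial_\tau-r_+)$. Here $r_\pm=\lambda(M\pm1)$ and $M=\lim n^{-3/2}<1$. For a small $\alpha>0$, give holomorphic functions on $\Sigma_j$ the norm
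$$\|f\|_j=\sup_{\Sigma_j}|e^{-(r_-+\alpha)\tau}f|.$$

Diagonalize the constant part of the first-order system for $H\psi=f$. Integrate the $r_-$ component along the segment from the vertex, and the $r_+$ component from infinity in the direction $e^{i\vartheta}$. The weighted kernels are $e^{-\alpha(\tau-\tau')}$ and $e^{-(2\lambda-\alpha)(\tau'-\tau)}$, which are integrable along these paths.

For large $\tau_0$, a Neumann series then gives right inverses $\mathcal G_j$ of $H$, bounded uniformly in $j$. It also gives a nonzero solution $\psi_0$ of $H\psi_0=0$ with $\|\psi_0\|_0<\infty$. All are holomorphic in $\lambda$, and $\psi_0$ is the continued solution $\psi_{\rm out}$.

Define $\psi_j=\mathcal G_j(\epsilon^{-2}\rho^2L\psi_{j-1})$. The sector $\Sigma_j$ lies at distance $\sin|\vartheta|$ from the boundary of $\Sigma_{j-1}$. Cauchy's estimate therefore gives $\|\psi_j\|_j\le C^{j+1}$. The recursion extends each $\psi_j$ along the real axis to the horizon, where (A3) holds.

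Let $\chi_j=1$ for $j<N$. For $j\ge N$, let $\chi_j$ be translates of a fixed smooth step that rises from $0$ to $1$ on $[\tau_0+j+1,\tau_0+j+2]$. The sum
$$\tilde\psi=\sum_j\epsilon^{2j}\chi_j\psi_j$$
is locally finite. In its residual $f$, the terms of order $j<N$ cancel. The term of order $j>N$ is supported in $[\tau_0+j,\tau_0+j+2]$ and is $O((C\epsilon^2)^j)$. For small $\epsilon$, it follows that $f/\rho=O(\epsilon^{2N-1}e^{-\gamma\tau})$ on $\tau\ge\tau_0$.

For $\tau\le\tau_0$, Eq. (A3) gives $f/\rho=O(\delta^{-\nu_1}z^{-N})$. Altogether $\|f/\rho\|=O(\delta^{-\nu_1})$. By (A2), a correction of this norm turns $\tilde\psi$ into an exact solution $g_4$.

Let $g_3$ be the solution given by (A2) with $f=0$ and $y_-(\tau_R)=1$. The estimates at fixed $s>0$ in (ii) follow. For large $N$, comparing their sizes at $z=R$ and at fixed $s$ shows that $g_3$ and $g_4$ are independent.

When $(1-M)\,\mathrm{Re}\,\lambda>\alpha$, both decay exponentially along the real axis, and $\alpha$ can be as small as we wish. The same construction with $M$ replaced by $-M$ gives two decaying solutions of $P\phi=0$. The bracket between decaying solutions vanishes. By nondegeneracy, the two decaying spaces are exactly two-dimensional and annihilate each other.

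Thus the annihilator of $\mathrm{span}(g_3,g_4)$ is the analytic continuation of $E_+$. It is independent of the choices made, because any two discs have a connected intersection containing a neighborhood of $\lambda=1$.

### 4. The limit at the horizon

On $|z|\le R$ the equation is a regular perturbation of (3.3). The bounds above therefore extend to the horizon, which proves (iv).

They also show that $g_\pm$ and $g_3$ are bounded on bounded $z$ intervals. The same holds for $\delta^\nu g_4$ and $\delta^\nu S\psi$ when $\mathrm{Re}\,\nu>0$. Every sequence $\epsilon\to0$ thus has a subsequence along which these functions converge to solutions of (3.3). The limits inherit the bounds, with $\partial_\tau$ replaced by $2\kappa z\partial_z$.

For $z\to-\infty$, a basis of solutions is $1$, $I_0/\Gamma(\nu)$, $G_+$, $G_-$. A limit of $g_\pm$ is $e^{\mp\frac23i|z|^{3/2}}$ times a function all of whose $z\partial_z$ derivatives are $O(|z|^{\mathrm{Re}\,\nu/2-3/4})$. A component along any basis element other than $G_\pm$ would gain a factor $|z|^{3/2}$ with each derivative, violating this bound. The limit is therefore a multiple of $G_\pm$, and comparing (3.6) with (3.4) shows that the multiple is $1$.

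In the same way, the derivative bounds in (A4) exclude $G_\pm$ from any limit of $\delta^\nu S\psi$. The leading behavior in (A4) then identifies the limits in (iii).

For $z\to+\infty$, a limit of $g_3$ is $O(z^{-N})$ and has $y_-(\tau_R)=1$. For large $N$ it is therefore a uniquely determined nonzero multiple of $G_3$.

A limit of $\delta^\nu g_4$ is $Az^{-\nu}+O(z^{-\mathrm{Re}\,\nu-3})$. This excludes the constant and the growing solution, so the limit equals $AJ/\Gamma(\nu)$ modulo $G_3$.

The argument applies equally along convergent sequences of $\lambda$, so the convergence is locally uniform. ∎
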